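\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Maximizing the first Laplace--Neumann eigenvalue \\ on tetrahedra and simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regular tetrahedron has a larger first nonzero Laplace--Neumann eigenvalue than every other tetrahedron of the same volume, or of the same surface area. This is the three-dimensional counterpart of the theorem of Laugesen and Siudeja for triangles. The volume statement is also proved for simplices in dimension four and in every sufficiently large dimension. No formula for the eigenfunctions of the regular simplex is needed. In dimensions three and four, a Rayleigh--Ritz bound on the span of these eigenfunctions and the linear functions, traced over the degenerate cluster, leaves a scalar inequality with two spectral constants. We estimate both by comparison with a simplex that tiles space by reflections. In high dimensions we tilt one eigenfunction at each vertex and control the error by a Hardy inequality.
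\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

Szeg\H{o} and Weinberger showed that the ball has the largest first nonzero Laplace--Neumann eigenvalue $\mu_1$ of all domains of a given volume~\cite{Sze54,Wei56}. In the plane, the corresponding problem for polygons is now understood. Laugesen and Siudeja proved that the equilateral triangle is the maximizer among triangles of given area or perimeter~\cite{LS09}; see~\cite{DS26} for means of the first two eigenvalues. Endo and Osting settled the case of convex quadrilaterals of given area~\cite{EO26}, and a recent preprint of Luo and Xie treats polygons with any number of sides~\cite{LX26}.

In dimension $d\ge3$, the first question of this kind is whether the regular simplex maximizes $\mu_1$ among simplices of given volume. To our knowledge it has been open in every such dimension. The closest result is the tight-frame inequality of Laugesen and Siudeja~\cite{LS11}, which for a regular simplex $\triangle$ and an invertible linear map $L$ gives
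\begin{equation}\label{e:LS}
\mu_1(L\triangle)\;\le\;\tfrac1d\,\|L^{-1}\|^2\,\mu_1(\triangle).
\end{equation}
Here and below, $\|\cdot\|$ is the Hilbert--Schmidt norm. If $L$ preserves volume and is not orthogonal, the factor in \eqref{e:LS} exceeds $1$, so \eqref{e:LS} does not decide the question. We answer it for tetrahedra, in a stronger form.

\begin{theorem}\label{t:Main}
Let $T\subset\R^3$ be a tetrahedron and $\triangle$ a regular tetrahedron. Then
\[
|\partial T|\,\mu_1(T)\;\le\;|\partial\triangle|\,\mu_1(\triangle)
\qquad\text{and}\qquad
|T|^{2/3}\mu_1(T)\;\le\;|\triangle|^{2/3}\mu_1(\triangle).
\]
Equality holds in either inequality if and only if $T$ is regular.
\end{theorem}

The volume inequality extends to all but finitely many dimensions.

\begin{theorem}\label{t:High}
There is an integer $d_0$ with the following property. If $d=4$ or $d\ge d_0$, then the regular simplex is, up to congruence, the only maximizer of $\mu_1$ among simplices of given volume in $\R^d$.
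\end{theorem}

We have not computed $d_0$, and the dimensions $5\le d<d_0$ remain open.

Two difficulties separate these results from the planar ones. First, the proofs in~\cite{LS09,EO26} compute with the trigonometric eigenfunctions of the equilateral triangle and the square. The regular tetrahedron does not tile space, and neither its eigenfunctions nor the sharp constants in Theorem~\ref{t:Main} are known in closed form. Second, in high dimensions a simplex can be flattened considerably in one direction with little effect on $|T|^{2/d}$. To exclude such competitors, we need eigenvalue bounds with relative error $O(1/d)$.

The idea we take from~\cite{EO26} is to pull the problem back to the symmetric domain, enlarge its degenerate first eigenspace by a few trial functions, and use a symmetric function of the whole cluster in place of $\mu_1$, with the added functions eliminated by a Schur complement. The division of the high-dimensional argument into a local and a global step also follows that paper. Transplanting an eigenfunction without knowing it is the ``unknown trial function'' method of~\cite{LS10}.

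\subsection*{Outline of the paper}
Section~\ref{s:Param} describes simplices by positive definite matrices $G$, the regular one being $G=I$. In Section~\ref{s:RR} we show that if a simplex has $\mu_1\ge\mu_1(\triangle)$, then the eigenvalues of $G$ satisfy one scalar inequality. It involves only two constants $\rho$ and $\gamma$ of the regular simplex.

Section~\ref{s:Ref} contains the estimates on the regular simplex. For $d=3,4$ these are lower bounds on $\rho$ and $\gamma$. For large $d$ they say that the eigenfunction attached to a vertex is nearly a function of one variable.

In Section~\ref{s:Low} we prove Theorem~\ref{t:Main} and the case $d=4$ of Theorem~\ref{t:High}. For large $d$, Section~\ref{s:Local} establishes maximality in a neighborhood of the regular simplex, and Section~\ref{s:Global} shows that every competitor lies in that neighborhood. Appendix~\ref{app:ineq} proves two elementary inequalities.

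\subsection*{Numerical input}
The proofs use no computer. The only numerical steps are evaluations of explicit constants, in Section~\ref{ss:constants} and Appendix~\ref{app:ineq}, and can be checked by hand.

\section{Parameterization of simplices}\label{s:Param}

Let $d\ge3$ and $n:=d+1$. We work with the reference simplex and its tangent space
\[
\triangle:=\Bigl\{x\in\R^n\colon x_j>0,\ \sum_j x_j=1\Bigr\},
\qquad
V:=\Bigl\{a\in\R^n\colon\sum_j a_j=0\Bigr\}.
\]
Gradients are taken within $V$, and $\E$ and $\Var$ denote mean and variance for the uniform probability measure on $\triangle$. The facet $F_i=\{x_i=0\}$ lies opposite the vertex $e_i$, at distance $h:=\sqrt{n/d}$. With $\one=(1,\dots,1)$, its inner unit normal is $\nu_i:=h(e_i-\one/n)$, and
\begin{equation}\label{e:frame}
\sum_{i=1}^n\nu_i\otimes\nu_i\;=\;\frac nd\,I\qquad\text{on }V.
\end{equation}

\subsection*{Parameterization}
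For a symmetric positive definite operator $G$ on $V$, put
\[
\triangle_G:=G^{-1/2}(\triangle-\one/n),
\qquad
\D_G(v,w):=\E[\nabla v\cdot G\nabla w].
\]
We write $\D_G(v):=\D_G(v,v)$ and $\D:=\D_I$.

\begin{lemma}\label{l:param}
Every $d$-simplex is congruent to some $\triangle_G$, and
\begin{equation}\label{e:size}
|\triangle_G|=\frac{|\triangle|}{(\det G)^{1/2}},
\qquad
|\partial\triangle_G|\le\Bigl(\frac{\tr G}{d\,\det G}\Bigr)^{1/2}|\partial\triangle|.
\end{equation}
Its first nonzero Neumann eigenvalue is
\begin{equation}\label{e:Rayleigh}
\mu(G):=\mu_1(\triangle_G)=\min\Bigl\{\frac{\D_G(v)}{\Var v}\colon v\in H^1(\triangle)\text{ nonconstant}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Any two simplices are affinely equivalent, so the first assertion follows from the polar decomposition. The volume formula and \eqref{e:Rayleigh} are changes of variables. The map $G^{-1/2}$ multiplies the area of $F_i$ by $(\det G)^{-1/2}(\nu_i\cdot G\nu_i)^{1/2}$. The surface area bound now follows from the Cauchy--Schwarz inequality and \eqref{e:frame}.
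\end{proof}

\subsection*{Reduction to a bounded set}
Put $\mu:=\mu(I)$, and call $G$ a \emph{competitor} if $\mu(G)\ge\mu$. For $a\in V$ let $\ell_a(x):=a\cdot x$. With $N:=n(n+1)$ we have $\E[x_ix_j]=(1+\delta_{ij})/N$, and so
\begin{equation}\label{e:linear}
\E\,\ell_a=0,\qquad\E[\ell_a\ell_b]=\frac{a\cdot b}{N}.
\end{equation}
Testing \eqref{e:Rayleigh} with $\ell_a$ shows that every competitor satisfies
\begin{equation}\label{e:bounded}
G\succeq\rho I,\qquad\text{where }\rho:=\mu/N.
\end{equation}
Here $\rho<1$, since a nonconstant linear function violates the Neumann condition.

\section{Rayleigh--Ritz approximation and strategy of proof}\label{s:RR}

\subsection*{Symmetry properties}
Permutations of the coordinates are isometries of $\triangle$, and they act absolutely irreducibly on $V$. An \emph{equivariant family} is a linear map $a\mapsto v_a$ from $V$ to $H^1(\triangle)$ such that $v_{\sigma a}\circ\sigma=v_a$ for every permutation $\sigma$. An example is $\ell_a$.

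For such a family, Schur's lemma shows that $\E[v_av_b]$ and $\D(v_a,v_b)$ are multiples of $a\cdot b$. Write $\sum_a$ for summation over an orthonormal basis of $V$. The operator $\sum_a\E[\nabla v_a\otimes\nabla v_a]$ commutes with permutations, so it is scalar. Thus, if $\D(v_a)=c|a|^2$, then
\begin{equation}\label{e:trace}
\sum_a\E[\nabla v_a\otimes\nabla v_a]=cI,
\qquad
\sum_a\D_G(v_a)=c\,\tr G.
\end{equation}
This is the averaging that underlies \eqref{e:LS}.

\subsection*{The first eigenspace of the regular simplex}
On a bounded convex domain, a Neumann eigenfunction $u$ with eigenvalue $\mu$ belongs to $H^2$ and satisfies
\begin{equation}\label{e:Bochner}
\E|D^2u|^2\;\le\;\mu\,\E|\nabla u|^2;
\end{equation}
see~\cite[\S\S3.1--3.2]{Gri85}. The next lemma is an instance of an argument of Klartag~\cite{Kla09}; see also~\cite{BC13}.

\begin{lemma}\label{l:eigenspace}
The eigenspace of $\mu$ is the image of an equivariant family $u_a$ such that, for some $\gamma>0$,
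\begin{equation}\label{e:ua}
\D(u_a,u_b)=a\cdot b,\qquad\E\nabla u_a=\sqrt\gamma\,a.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto\E\nabla u$ from the eigenspace to $V$ is equivariant. If it is injective, then it is bijective by irreducibility, and a positive multiple of its inverse is the required family.

Suppose then that $u$ lies in the eigenspace and $\E\nabla u=0$. Applying \eqref{e:Rayleigh} with $G=I$ to each partial derivative of $u$ gives the reverse of \eqref{e:Bochner}. Equality therefore holds, and every directional derivative of $u$ lies in the eigenspace. In particular, $\partial_{\nu_i}u$ has zero Neumann data on $F_i$, and it also vanishes there. Its extension by zero across $F_i$ solves the Helmholtz equation and is thus real-analytic. Hence $\partial_{\nu_i}u=0$ for all $i$, and $u=0$.
\end{proof}

\subsection*{Rayleigh--Ritz approximation}
Our trial space is spanned by the functions $u_a$ and $\ell_b$. Define
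\[
\Psi_{\gamma,\rho}(g):=g-1-\gamma\,\frac{(g-1)^2}{g-\rho}
=(1-\gamma)g-(1-2\gamma+\gamma\rho)-\frac{\gamma(1-\rho)^2}{g-\rho},
\qquad g>\rho.
\]

\begin{proposition}[Cluster inequality]\label{p:cluster}
If $G$ is a competitor with eigenvalues $g_1,\dots,g_d$, then every $g_j>\rho$, and
\begin{equation}\label{e:cluster}
\sum_{j=1}^d\Psi_{\gamma,\rho}(g_j)\;\ge\;0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde u_a:=u_a-\sqrt\gamma\,\ell_a$. Since $\E\nabla\tilde u_a=0$, we have $\D_G(\ell_b,\tilde u_a)=0$ for every $G$. Define $K$ by $a\cdot Kb=\D_G(\tilde u_a,\tilde u_b)$. As $\D(\tilde u_a)=(1-\gamma)|a|^2$, \eqref{e:trace} gives
\[
\tr K=(1-\gamma)\tr G.
\]
The eigenvalue equation gives $\mu\,\E[u_au_b]=a\cdot b$ and $\mu\,\E[u_a\ell_b]=\sqrt\gamma\,a\cdot b$. Together with \eqref{e:linear}, this yields
\[
\mu\Var(\ell_b+\tilde u_a)=\rho|b|^2+2\sqrt\gamma\,(1-\rho)\,a\cdot b+(1-2\gamma+\gamma\rho)|a|^2.
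\]
For a competitor, \eqref{e:Rayleigh} therefore implies
\[
\begin{pmatrix}
G-\rho I&-\sqrt\gamma\,(1-\rho)I\\[2pt]
-\sqrt\gamma\,(1-\rho)I&K-(1-2\gamma+\gamma\rho)I
\end{pmatrix}\succeq0.
\]
The off-diagonal block is invertible, so $G-\rho I$ has no kernel. The Schur complement
\[
K-(1-2\gamma+\gamma\rho)I-\gamma(1-\rho)^2(G-\rho I)^{-1}
\]
is then positive semidefinite, and its trace is the left side of \eqref{e:cluster}.
\end{proof}

The matrix $K$ is unknown, but only its trace enters. Note that \eqref{e:cluster} remains true when $\gamma$ and $\rho$ are replaced by positive lower bounds, and it is still an equality at $G=I$. This is why rough bounds on the two constants can give a sharp theorem.

\subsection*{Proof strategy for Theorems~\ref{t:Main} and~\ref{t:High}}
After fixing the scale, we must show that $I$ is the only competitor. For $d=3,4$ we deduce this from \eqref{e:cluster}. For large $d$ we normalize $\det G=1$ and write
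\begin{equation}\label{e:notation}
S:=G^{-1},\qquad S_i:=\nu_i\cdot S\nu_i,\qquad G_i:=\nu_i\cdot G\nu_i,\qquad z_i:=\frac{S\nu_i}{S_i}-\nu_i.
\end{equation}
Thus $z_i\perp\nu_i$ and $G(\nu_i+z_i)=\nu_i/S_i$. If $s_1,\dots,s_d$ are the eigenvalues of $S$, we measure the distance to the regular simplex by
\begin{equation}\label{e:A}
\A:=\tr S-d=\sum_{j=1}^d(s_j-1-\log s_j)\;\ge\;0.
\end{equation}
Since $(S-I)\nu_i=(S_i-1)\nu_i+S_iz_i$, \eqref{e:frame} gives
\begin{equation}\label{e:sums}
\sum_{i=1}^n(S_i-1)=\frac nd\,\A,
\qquad
\sum_{i=1}^n\bigl((S_i-1)^2+S_i^2|z_i|^2\bigr)=\frac nd\,\|S-I\|^2.
\end{equation}
For $R>0$, let $\mathcal U_R$ be the set of those $G$ with
\[
\det G=1,\qquad\A\le R,\qquad\max_iS_i\le1+R\,d^{-1/2}.
\]
The proof for large $d$ has two steps.

\begin{itemize}
\item \textbf{Step (I) (local).} For each $R$ and all large $d$, the only competitor in $\mathcal U_R$ is $I$ (Theorem~\ref{t:Local}).
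\item \textbf{Step (II) (global).} There is an absolute constant $R$ such that, for all large $d$, every competitor with $\det G=1$ lies in $\mathcal U_R$ (Theorem~\ref{t:Global}).
\end{itemize}

Both steps use one trial function for each vertex, with gradient nearly parallel to $\nu_i+z_i$. In Step~(I) it is a perturbation of $u_{\nu_i}$, so that the bound is exact at $G=I$. In Step~(II) it is a function of one linear coordinate, so that large eigenvalues of $G$ do no harm.

\section{Spectral estimates on the reference simplex}\label{s:Ref}

\subsection{Comparison with a reflection simplex}\label{ss:alcove}
In Sections~\ref{ss:alcove} and~\ref{ss:constants}, indices are read modulo $n$, functions may be complex-valued, and $\langle v,w\rangle:=\E[v\bar w]$. Define the operator $H$ on $V$ by $a\cdot Ha=\sum_j(a_j-a_{j-1})^2$, so that $\tr H=2n$. The substitution
\[
x_j=\theta_j-\theta_{j+1}\quad(1\le j<n),\qquad x_n=1-\theta_1+\theta_n
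\]
turns $\D_H$ into the usual Dirichlet form on $\{\theta\in V\colon\theta_1>\dots>\theta_n>\theta_1-1\}$. This simplex is the alcove of the root system $A_d$, and its Neumann spectrum is known~\cite{Ber80}. Call $\lambda\in V$ a \emph{weight of class} $k\in\{0,\dots,d\}$ if all its coordinates are congruent to $k/n$ modulo $1$. The functions
\[
\Phi_\lambda:=\sum_{\lambda'}e^{2\pi\ii\,\lambda'\cdot\theta},
\]
where $\lambda'$ runs over the distinct rearrangements of a weight $\lambda$, form a complete orthogonal system of eigenfunctions. The eigenvalue of $\Phi_\lambda$ is $4\pi^2|\lambda|^2$, and $\E|\Phi_\lambda|^2$ is the number of terms.

In the variables $x$, we have $\lambda'\cdot\theta=b\cdot x$ with $b_j=\lambda'_1+\dots+\lambda'_j$. Hence
\begin{equation}\label{e:Phi}
\Phi_\lambda(x)=\sum_be^{2\pi\ii\,b\cdot x},
\end{equation}
where $b\in\R^n/\Z\one$ runs over the vectors with $b_j\equiv jk/n\pmod1$ whose cyclic increments $b_j-b_{j-1}$ are a rearrangement of $\lambda$. For the cyclic shift $(\sigma x)_j=x_{j+1}$, it follows that $\Phi_\lambda\circ\sigma=\zeta^{-k}\Phi_\lambda$, where $\zeta:=e^{2\pi\ii/n}$.

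A weight of class $k$ has the form $\lambda=\frac kn\one-m$, with $m\in\Z^n$ and $\sum_jm_j=k$. Then
\[
|\lambda|^2=\frac{k(n-k)}n+\sum_jm_j(m_j-1).
\]
So each class has a unique shortest weight up to rearrangement, and $|\lambda|^2$ is larger by at least $2$ for all its other weights. Let $\phi_k$ be the function $\Phi_\lambda$ of the shortest weight, divided by its norm.

Set $f_k:=n^{-1/2}(\zeta^{jk})_{j=1}^n$ for $1\le k\le d$. These vectors form an orthonormal basis of the complexification of $V$, to which we extend equivariant families linearly.

\begin{lemma}\label{l:alcove}
Let $v_a$ be an equivariant family with $\E v_a^2=|a|^2$ and $\D(v_a)=c|a|^2$. Then
\[
c\;\ge\;\frac{2\pi^2}n\Bigl(\frac{n^2-1}6+2d-2\sum_{k=1}^d|\langle v_{f_k},\phi_k\rangle|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Equivariance gives $v_{f_k}\circ\sigma=\zeta^{-k}v_{f_k}$. The expansion of $v_{f_k}$ therefore contains only weights of class $k$, and
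\[
\D_H(v_{f_k})\ge4\pi^2\Bigl(\frac{k(n-k)}n+2-2|\langle v_{f_k},\phi_k\rangle|^2\Bigr).
\]
Sum over $k$. The left sides add up to $2nc$ by \eqref{e:trace}, and $\sum_kk(n-k)/n=(n^2-1)/6$.
\end{proof}

\subsection{The constants in dimensions three and four}\label{ss:constants}
For $d=4$ we need one explicit integral.

\begin{lemma}\label{l:overlap}
Let $n=5$ and $(\tau x)_j:=x_{2j}$. Then $\langle\phi_2\circ\tau,\phi_1\rangle=\frac1{\sqrt2}\bigl(1+\frac3{\pi^2}\bigr)<0.923$.
\end{lemma}

\begin{proof}
Record each term of \eqref{e:Phi} by the vector $5(b_0,\dots,b_4)$. The five terms of $\sqrt5\,\phi_1$ are
\[
(0,1,2,3,4),\quad(5,1,2,3,4),\quad(5,6,2,3,4),\quad(5,6,7,3,4),\quad(5,6,7,8,4).
\]
The ten terms of $\sqrt{10}\,\phi_2$ form two cyclic orbits, represented by $(0,2,4,1,3)$ and $(0,2,4,6,3)$. Composition with $\tau$ turns these into the orbits of $(0,1,2,3,4)$ and $(0,6,2,3,4)$.

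The first orbit sums to $\sqrt5\,\phi_1$, so its inner product with $\sqrt5\,\phi_1$ is $5$. By cyclic symmetry, the five terms of the second orbit have equal inner products with $\sqrt5\,\phi_1$. Using $\sum_jx_j=1$, the common value is
\begin{align*}
&\E\bigl[e^{2\pi\ii x_1}+e^{2\pi\ii(x_1-x_0)}+e^{-2\pi\ii x_0}+e^{-2\pi\ii(x_0+x_2)}+e^{2\pi\ii(x_1+x_4)}\bigr]\\
&\qquad=2\,\E\cos(2\pi x_1)+\E\cos\bigl(2\pi(x_1-x_2)\bigr)+2\,\E\cos\bigl(2\pi(x_1+x_2)\bigr).
\end{align*}
Both $x_1$ and $|x_1-x_2|$ have density $4(1-t)^3$, and $x_1+x_2$ has density $12t(1-t)^2$. For a cubic polynomial $P$ we have $\int_0^1P(t)\cos(2\pi t)\,\dd t=(P'(1)-P'(0))/(4\pi^2)$. The common value is thus $(6+3-6)/\pi^2$, and
\[
\sqrt{50}\,\langle\phi_2\circ\tau,\phi_1\rangle=5+15/\pi^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:constants}
If $d=3$, then $\rho\ge\frac35$ and $\gamma\ge\frac9{20}$. If $d=4$, then $\rho\ge\frac{17}{30}$ and $\gamma\ge0.314$.
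\end{proposition}

\begin{proof}
We first bound $\mu$, by applying Lemma~\ref{l:alcove} to $v_a=\sqrt\mu\,u_a$. For $d=3$, each inner product has modulus at most $1$, so
\[
\mu\ge\tfrac54\pi^2>12.3.
\]
For $d=4$ we have $\tau f_1=f_2$, and hence $\langle v_{f_2},\phi_2\rangle=\langle v_{f_1},\phi_2\circ\tau\rangle$. Any unit vectors $v,\phi,\phi'$ satisfy $|\langle v,\phi\rangle|^2+|\langle v,\phi'\rangle|^2\le1+|\langle\phi,\phi'\rangle|$. By Lemma~\ref{l:overlap}, the terms $k=1,2$ therefore add up to at most $1.923$. So do the terms $k=4,3$, by complex conjugation. Thus
\[
\mu\ge\tfrac25\pi^2\,(12-4\cdot1.923)>17.
\]
Since $N=20$ for $d=3$ and $N=30$ for $d=4$, the bounds on $\rho$ follow.

We next bound $\gamma$. The equivariant family $\tilde\ell_a:=\ell_a-\sqrt\gamma\,u_a$ is nonzero and orthogonal to every $u_b$. For $|a|=1$ it has $\D(\tilde\ell_a)=1-\gamma$ and $\E\tilde\ell_a^2=1/N-\gamma/\mu$. Let $\Lambda>\mu$ be the ratio of these two numbers. Solving for $\gamma$ gives
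\begin{equation}\label{e:gamma}
\gamma=\frac\mu N\cdot\frac{\Lambda-N}{\Lambda-\mu}.
\end{equation}
Apply Lemma~\ref{l:alcove} to the normalizations of $u_a$ and $\tilde\ell_a$, and add the results. By Bessel's inequality, the two squared inner products with each $\phi_k$ have sum at most $1$. Hence
\[
\mu+\Lambda\;\ge\;\frac{2\pi^2}n\Bigl(\frac{n^2-1}3+2d\Bigr)\;>\;M,
\qquad
M:=\begin{cases}54.2,&d=3,\\63.16,&d=4.\end{cases}
\]
In both cases $M>2N>2\mu$. The right side of \eqref{e:gamma} increases with $\Lambda$, so
\[
\gamma\ge\frac\mu N\cdot\frac{M-N-\mu}{M-2\mu}.
\]
Both factors increase with $\mu$, because $M>2N$. Inserting the lower bounds for $\mu$ gives $\gamma\ge\frac{12.3}{20}\cdot\frac{21.9}{29.6}>0.45$ for $d=3$, and $\gamma\ge\frac{17}{30}\cdot\frac{16.16}{29.16}>0.314$ for $d=4$.
\end{proof}

\subsection{The first eigenfunctions in high dimensions}\label{ss:high}
Fix a vertex $e_i$ and write $\nu=\nu_i$. A prime on a vector, or on $\nabla$, denotes the component in $\nu^\perp\subset V$. We use the coordinates
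\[
x=(1-t)e_i+ty,\qquad t=1-x_i\in(0,1),\qquad y\in F_i.
\]
Then $t$ and $y$ are independent, $t$ has density $d\,t^{d-1}$, and $y$ is uniform on $F_i$. We have $\nabla t=-\nu/h$ and $\E|y-e_i|^2=1+2/n$. For $z\in\nu^\perp$,
\begin{equation}\label{e:slice}
z\cdot x=t\,z\cdot y,\qquad\E[z\cdot y]=0,\qquad\E(z\cdot y)^2=\frac{|z|^2}{dn}.
\end{equation}

Put $\alpha:=d/2-1$ and $\J(r):=r^{-\alpha}J_\alpha(r)$, so that
\[
\J''+\frac{d-1}r\,\J'+\J=0,\qquad\J'(r)=-r^{-\alpha}J_{\alpha+1}(r).
\]
The first positive zero $j_\alpha$ of $J_\alpha$ increases with $\alpha$. It satisfies $j_\alpha=\alpha+c_0\alpha^{1/3}+O(\alpha^{-1/3})$ with an absolute constant $c_0$~\cite[\S10.21]{DLMF}. Consequently, as $d\to\infty$,
\begin{equation}\label{e:zeros}
j_\alpha^2=(1+o(1))\,\frac{d^2}4,\qquad j_{\alpha\pm1}^2=j_\alpha^2+O(d).
\end{equation}

The following inequality uses only half of the transverse energy. The other half will control the dependence of the eigenfunctions on $y$.

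\begin{lemma}[Hardy inequality]\label{l:Hardy}
Let $d\ge5$. If $v\in H^1(\triangle)$ vanishes on $F_i$, then
\[
\E\bigl[(\partial_\nu v)^2+\tfrac12|\nabla'v|^2\bigr]\;\ge\;\bigl(j_{\alpha-1}^2-5d\bigr)\,\E v^2.
\]
\end{lemma}

\begin{proof}
Let $k:=j_{\alpha-1}$ and $\omega(t):=-k\J'(kt)/\J(kt)=kJ_{\alpha+1}(kt)/J_\alpha(kt)$. Then
\[
\omega'-\omega^2=k^2-(d-1)\,\omega/t.
\]
We have $\omega(t)/t=2k^2\sum_l(j_{\alpha,l}^2-k^2t^2)^{-1}$, summed over the positive zeros of $J_\alpha$, so $\omega/t$ increases on $(0,1]$. Its limit at $0$ is $k^2/d$. The recurrence $J_{\alpha-1}(k)+J_{\alpha+1}(k)=2\alpha J_\alpha(k)/k$ gives $\omega(1)=d-2$. Hence
\begin{equation}\label{e:omega}
k^2/d\le\omega/t\le d.
\end{equation}

With sums over $j\ne i$, put
\[
\xi_j:=\frac1{1+2y_j},\qquad Z:=\sum_jy_j\xi_j\,(e_j-e_i),\qquad m:=\sum_jy_j\xi_j\in(0,1).
\]
Then $Z\cdot\nabla t=m$ and $Z\cdot\nu=-hm$. Since $2y_j\xi_j=1-\xi_j$ and $\sum_jy_j=1$, Jensen's inequality gives
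\[
(Z\cdot\nu)^2+2|Z'|^2\le m^2+2\sum_jy_j^2\xi_j^2=m^2+\sum_jy_j\xi_j(1-\xi_j)\le m.
\]
In the affine coordinates $(x_j)_{j\ne i}$ we have $e_j-e_i=\partial/\partial x_j$ and $t=\sum_jx_j$, so
\[
\dv Z=\frac1t\sum_j\frac{1-y_j}{(1+2y_j)^2}\ge\frac1t\sum_j(1-5y_j)=\frac{d-5}t.
\]
Combining this with \eqref{e:omega}, we obtain
\[
\dv(\omega Z)-m\omega^2\ge mk^2+\bigl((1-m)d-5\bigr)\frac\omega t\ge k^2-5d.
\]
The field $\omega Z$ is Lipschitz and tangent to every facet other than $F_i$. Integration by parts therefore produces no boundary term, and
\[
\E[\dv(\omega Z)\,v^2]=-2\,\E[\omega v\,Z\cdot\nabla v]\le\E[m\omega^2v^2]+\E\bigl[(\partial_\nu v)^2+\tfrac12|\nabla'v|^2\bigr].
\]
The last two displays prove the lemma.
\end{proof}

Let $u:=u_\nu$, which is invariant under the permutations that fix $i$. Define
\[
p(t):=\E[\partial_\nu u\mid t],\qquad\varepsilon:=\E|\nabla'u|^2,
\]
and write $\dot p=\dd p/\dd t$. By symmetry, $p$ and $\varepsilon$ do not depend on $i$.

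\begin{proposition}\label{p:structure}
As $d\to\infty$,
\begin{enumerate}
\item[(a)] $\mu=j_\alpha^2+O(d)$, and in particular $\rho\to\frac14$;
\item[(b)] $\E p^2=1-O(1/d)$ and $\varepsilon=O(1/d)$;
\item[(c)] $\E\dot p^2\le(1+o(1))\,d^2/4$ and $\E[t^2p^2]\ge1-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\J(j_{\alpha+1}t)$ has mean zero and Rayleigh quotient $j_{\alpha+1}^2/h^2$, so $\mu\le j_{\alpha+1}^2$.

The operator $\sum_a\E[(D^2u_a)^2]$ is scalar by Schur's lemma, and its trace is at most $d\mu$ by \eqref{e:Bochner}. With \eqref{e:trace}, this gives
\begin{equation}\label{e:normal}
\sum_a\E(\partial_\nu u_a)^2=1,\qquad\sum_a\E|\nabla\partial_\nu u_a|^2\le\mu.
\end{equation}
Each $\partial_\nu u_a$ vanishes on $F_i$. Lemma~\ref{l:Hardy} therefore yields
\[
j_{\alpha-1}^2-5d+\tfrac12\sum_a\E|\nabla'\partial_\nu u_a|^2\;\le\;\mu\;\le\;j_{\alpha+1}^2.
\]
By \eqref{e:zeros}, this proves (a) and shows that $\sum_a\E|\nabla'\partial_\nu u_a|^2=O(d)$.

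The slices $\{t=\text{const}\}$ are copies of the reference simplex of dimension $d-1$, scaled by $t\le1$. By (a) in that dimension, their first nonzero eigenvalues are at least $d^2/5$ for large $d$. The Poincar\'e inequality on each slice gives
\[
\sum_a\E\bigl(\partial_\nu u_a-\E[\partial_\nu u_a\mid t]\bigr)^2=O(1/d).
\]
The linear functional $a\mapsto\E[\partial_\nu u_a\mid t]$ is invariant under the permutations that fix $i$, so it equals $(a\cdot\nu)\,p(t)$. By \eqref{e:normal}, the last sum is thus $1-\E p^2$. Finally, $\varepsilon=1-\E(\partial_\nu u)^2\le1-\E p^2$. This proves (b).

For (c), differentiation at fixed $y$ gives $\dot p=\E[(y-e_i)\cdot\nabla\partial_\nu u\mid t]$. Hence $\E\dot p^2\le(1+2/n)\mu$, by \eqref{e:normal} and the Cauchy--Schwarz inequality. Since $p(1)=0$, the classical Hardy inequality for radial functions on the unit ball of $\R^d$ gives
\[
\E[t^{-2}p^2]\le\frac4{(d-2)^2}\,\E\dot p^2\le1+o(1).
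\]
Therefore $\E[t^2p^2]\ge(\E p^2)^2/\E[t^{-2}p^2]\ge1-o(1)$.
\end{proof}

\section{The regular simplex is the maximizer in dimensions three and four}\label{s:Low}

It remains to see that \eqref{e:cluster} is incompatible with the size constraint unless $G=I$. This is the content of the following lemma, which is proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{l:scalar}
\hspace{1em}
\begin{enumerate}
\item[(a)] Let $\gamma_0=\frac9{20}$ and $\rho_0=\frac35$. If $g_1,g_2,g_3>\rho_0$ satisfy $g_1+g_2+g_3=3g_1g_2g_3$ and are not all equal to $1$, then $\sum_j\Psi_{\gamma_0,\rho_0}(g_j)<0$.
\item[(b)] Let $\gamma_0=0.314$ and $\rho_0=\frac{17}{30}$. If $g_1,\dots,g_4>\rho_0$ satisfy $g_1g_2g_3g_4=1$ and are not all equal to $1$, then $\sum_j\Psi_{\gamma_0,\rho_0}(g_j)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:Main}]
Both quantities in the theorem are invariant under similarities. Let $T$ be a tetrahedron that is not regular. By Lemma~\ref{l:param} we may assume, after rescaling, that $T=\triangle_G$ with $\tr G=3\det G$ and $G\ne I$. The inequality of arithmetic and geometric means then gives $\det G\ge1$. By \eqref{e:size},
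\[
|\partial T|\le|\partial\triangle|\qquad\text{and}\qquad|T|\le|\triangle|.
\]
If $G$ were a competitor, Propositions~\ref{p:cluster} and~\ref{p:constants} would give $g_j>\rho\ge\rho_0$ and
\[
\sum_j\Psi_{\gamma_0,\rho_0}(g_j)\ge\sum_j\Psi_{\gamma,\rho}(g_j)\ge0,
\]
contrary to Lemma~\ref{l:scalar}(a). Hence $\mu_1(T)<\mu_1(\triangle)$, and both inequalities are strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:High} for $d=4$]
Let $\det G=1$ and $G\ne I$. As above, Propositions~\ref{p:cluster} and~\ref{p:constants} and Lemma~\ref{l:scalar}(b) show that $G$ is not a competitor.
\end{proof}

\section{The regular simplex is a local maximizer in high dimensions}\label{s:Local}

We now carry out Step~(I), in the notation \eqref{e:notation}. We first compute the Rayleigh quotient of a tilted eigenfunction, and then sum over the vertices. Put $\bar G:=\tr G/d$, which by \eqref{e:frame} is the mean of $G_1,\dots,G_n$.

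\begin{lemma}[Tilted eigenfunction]\label{l:tilt}
Fix a vertex $e_i$, and let $u$ and $p$ be as in Section~\ref{ss:high}. Put $z=z_i$ and $w:=p(t)\,z\cdot x$. Then
\begin{equation}\label{e:tilt}
\D_G(u+w)-\mu\Var(u+w)
=\frac1{S_i}-1+\varepsilon_1(\bar G-G_i)+\varepsilon_2\,z\cdot Gz+(\kappa_1G_i-\kappa_2)|z|^2.
\end{equation}
The four coefficients depend only on $d$, and they satisfy
\[
\varepsilon_1,\varepsilon_2=O(1/d),\qquad0\le\kappa_1\le\tfrac14+o(1),\qquad\kappa_2\ge\tfrac14-o(1).
\]
\end{lemma}

\begin{proof}
The permutations that fix $i$ leave $u$ and $t$ invariant. They act nontrivially and absolutely irreducibly on $\nu^\perp$. It follows that $\E w=\E[uw]=0$, and that
\[
\D_G(u)=(1-\varepsilon)G_i+\varepsilon\,\frac{\tr G-G_i}{d-1}=G_i+\varepsilon_1(\bar G-G_i),
\qquad\varepsilon_1:=\frac{d\,\varepsilon}{d-1}.
\]
Next, $\nabla w=p\,z-h^{-1}\dot p\,(z\cdot x)\,\nu$. By \eqref{e:slice},
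\[
\D_G(w)=(\E p^2)\,z\cdot Gz+\kappa_1G_i|z|^2,
\qquad
\mu\Var(u+w)=1+\kappa_2|z|^2,
\]
where $\kappa_1:=\E[t^2\dot p^2]/n^2$ and $\kappa_2:=\mu\,\E[t^2p^2]/(dn)$.

For the mixed term, symmetry gives $\E[p\nabla u]=(\E p^2)\,\nu$. The map $z\mapsto-h^{-1}\E[\dot p\,(z\cdot x)\nabla u]$ from $\nu^\perp$ to $V$ is equivariant, so it is multiplication by a scalar $\beta$. Taking its trace on $\nu^\perp$ and using the Cauchy--Schwarz inequality, we find
\[
(d-1)|\beta|\le\sqrt{(d-1)\kappa_1\varepsilon}.
\]
With this scalar, $\D_G(u,w)=(\E p^2+\beta)\,\nu\cdot Gz$.

Finally, $G(\nu+z)=\nu/S_i$ implies $-\nu\cdot Gz=z\cdot Gz=G_i-1/S_i$. Adding the terms gives \eqref{e:tilt}, with $\varepsilon_2:=1-\E p^2-2\beta$. The bounds on the coefficients follow from Proposition~\ref{p:structure}, which in particular gives $\beta=O(1/d)$.
\end{proof}

\begin{theorem}\label{t:Local}
For every $R>0$ there is $d_R$ such that, if $d\ge d_R$, the only competitor in $\mathcal U_R$ is $G=I$.
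\end{theorem}

\begin{proof}
Let $G\in\mathcal U_R$ be a competitor. In this proof $C$ denotes constants depending only on $R$, and terms $o(1)$ are uniform in $G$ and $i$.

Every term of the sum \eqref{e:A} is at most $R$, so $C^{-1}I\preceq S\preceq CI$. On this range, $s-1-\log s$ is comparable to both $(s-1)^2$ and $(1/s-1)^2$. Hence $\|S-I\|^2+\|G-I\|^2\le C\A$. By \eqref{e:frame} and \eqref{e:sums},
\begin{equation}\label{e:l2}
\sum_i\bigl((S_i-1)^2+(G_i-1)^2+|z_i|^2\bigr)\le C\A.
\end{equation}
Put $\delta_i:=\varepsilon_1S_i(\bar G-G_i)$, which is $O(1/d)$. Since $\bar G$ is the mean of the $G_i$, \eqref{e:l2} gives
\begin{equation}\label{e:delta}
\sum_i\delta_i=\varepsilon_1\sum_i(S_i-1)(\bar G-G_i)\le\frac Cd\,\A.
\end{equation}

Fix $\eta\in(0,1)$. The left side of \eqref{e:tilt} is nonnegative, because $G$ is a competitor. At a vertex with $G_i\le1+\eta$, multiplying \eqref{e:tilt} by $S_i$ therefore gives
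\[
S_i-1\le\delta_i+C\bigl(\eta+o(1)\bigr)|z_i|^2.
\]
By \eqref{e:l2}, there are at most $C\A/\eta^2$ other vertices. At each of them, the definition of $\mathcal U_R$ gives
\[
S_i-1\le R\,d^{-1/2}\le\delta_i+o(1).
\]
Now sum over all vertices and use \eqref{e:sums}, \eqref{e:l2} and \eqref{e:delta}. The result is
\[
\A\le C\bigl(\eta+\eta^{-2}o(1)\bigr)\A.
\]
Choose $\eta$ with $C\eta<\frac12$, and then take $d$ large. This forces $\A=0$, that is, $G=I$.
\end{proof}

\section{The regular simplex is a global maximizer in high dimensions}\label{s:Global}

We turn to Step~(II). The trial functions are truncated Bessel functions, as in the diameter bounds of Cheng and Kr\"oger~\cite{Che75,Kro99}. In this section $C$ denotes absolute constants and $d$ is large. By \eqref{e:bounded} and Proposition~\ref{p:structure}(a), every competitor satisfies $S\preceq5I$.

\begin{proposition}[Vertex bound]\label{p:vertex}
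Let $G$ be a competitor. Then, for every vertex,
\begin{enumerate}
\item[(a)] $S_i\le1+Cd^{-1/2}$;
\item[(b)] $S_i\le1+C/d$, provided $|z_i|\le\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S_i\ge1$, so that $z:=z_i$ satisfies $|z|\le5$. In the coordinates of Section~\ref{ss:high}, consider the affine function
\[
r:=t-h^{-1}z\cdot x=tY,\qquad Y:=1-h^{-1}z\cdot y.
\]
Its gradient is $-(\nu+z)/h$, so $\nabla r\cdot G\nabla r=1/(h^2S_i)\le1/S_i$.

Let $\varphi(s):=\J(j_\alpha|s|)$ for $|s|<1$, and $\varphi(s):=0$ otherwise. This function is nonnegative and nonincreasing on $[0,\infty)$. For $b>0$,
\[
\int_0^b\bigl(\varphi'^2-j_\alpha^2\varphi^2\bigr)s^{d-1}\,\dd s=b^{d-1}\varphi(b)\varphi'(b)\le0.
\]
Take $v:=\varphi(r/L)$ with $0<L\le1$. Integrating first in $t$ and using the last inequality with $b=|Y|/L$, we obtain $\D_G(v)\le j_\alpha^2\,\E v^2/(L^2S_i)$. On the other hand, $\D_G(v)\ge\mu\Var v$. By Proposition~\ref{p:structure}(a),
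\begin{equation}\label{e:vertex}
(1-q)\,L^2S_i\le\frac{j_\alpha^2}\mu\le1+\frac Cd,
\qquad\text{where }q:=\frac{(\E v)^2}{\E v^2}.
\end{equation}

For (a), take $L=1-d^{-1/2}$. By the Cauchy--Schwarz inequality, $q$ is at most the probability that $r<L$. Since $\E(1-r)^2\le2\,\E x_i^2+2\,\E(z\cdot x)^2\le C/d^2$, Chebyshev's inequality gives $q\le C/d$. Now (a) follows from \eqref{e:vertex}.

For (b), take $L=1$. It suffices to show again that $q\le C/d$. Put $N_m:=\E\,\varphi(t)^m$ for $m=1,2$. The differential equation and Lommel's integral give
\[
N_1=\frac{d\,|\varphi'(1^-)|}{j_\alpha^2},\qquad
N_2=\frac{d\,\varphi'(1^-)^2}{2j_\alpha^2},\qquad
\frac{N_1^2}{N_2}=\frac{2d}{j_\alpha^2}\le\frac Cd.
\]
Write $Y=\sum_{j\ne i}(1-c_j)y_j$, where the $c_j$ are the coordinates of $z/h$. They satisfy $\sum_{j\ne i}c_j=0$ and $\sum_{j\ne i}c_j^2\le\frac14$, so $Y\ge\frac12$. A change of variables and the monotonicity of $\varphi$ show that
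\[
\E[v\mid y]\le N_1Y^{-d},\qquad\E[v^2\mid y]\ge N_2\max(Y,1)^{-d}.
\]
By Feynman's parameter formula, and since $-\log(1-c)\le c+c^2$ for $|c|\le\frac12$,
\[
\E\,Y^{-d}=\prod_{j\ne i}(1-c_j)^{-1}\le e^{1/4}.
\]
Moreover, $\E|Y-1|\le1/d$ by \eqref{e:slice}, so Jensen's inequality gives
\[
\E\max(Y,1)^{-d}\ge(1+1/d)^{-d}\ge e^{-1}.
\]
Therefore $q\le e^{3/2}N_1^2/N_2\le C/d$.
\end{proof}

\begin{theorem}\label{t:Global}
There is an absolute constant $R$ such that, for all large $d$, every competitor with $\det G=1$ belongs to $\mathcal U_R$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{p:vertex}(a), we only need to bound $\A$. Since $S\preceq5I$, \eqref{e:A} gives $\|S-I\|^2\le C\A$. By \eqref{e:sums}, at most $C\A$ vertices satisfy both $S_i\ge1$ and $|z_i|>\frac12$. At these vertices $S_i-1\le Cd^{-1/2}$, and at all others $S_i-1\le C/d$. Hence
\[
\A\le\sum_i(S_i-1)\le C+Cd^{-1/2}\A,
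\]
and so $\A\le2C$ for large $d$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:High}]
The case $d=4$ was proved in Section~\ref{s:Low}. Take $R$ from Theorem~\ref{t:Global}, and choose $d_0\ge d_R$ so large that Theorem~\ref{t:Global} applies for $d\ge d_0$. By Lemma~\ref{l:param}, a simplex with the same volume as $\triangle$ is congruent to some $\triangle_G$ with $\det G=1$. If $\mu_1(\triangle_G)\ge\mu_1(\triangle)$, then $G\in\mathcal U_R$ by Theorem~\ref{t:Global}, and $G=I$ by Theorem~\ref{t:Local}. Other volumes follow by scaling.
\end{proof}

\appendix

\section{The two scalar inequalities (Lemma~\ref{l:scalar})}\label{app:ineq}

Write $\Psi=\Psi_{\gamma_0,\rho_0}$, so that
\[
\Psi'(g)=1-\gamma_0+\frac{\gamma_0(1-\rho_0)^2}{(g-\rho_0)^2}.
\]
In each case we first reduce to one variable.

\subsection*{Dimension three}
Maximize $\sum_j\Psi(g_j)$ over the triples in $(\rho_0,\infty)^3$ with the same sum and product as the given one. The maximum is attained, since this set is bounded and $\Psi(g)\to-\infty$ as $g\downarrow\rho_0$. No triple in the set has three equal entries. Indeed, such a triple would be $(1,1,1)$, which is the only positive triple with sum $3$ and product $1$.

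The two constraints are therefore independent, and at a maximizer $\Psi'(g_j)=A+B/g_j$ for some multipliers $A$ and $B$. This says that the strictly convex function $g/(g-\rho_0)^2$ agrees with an affine function at $g_1,g_2,g_3$. Two of these numbers must then coincide. So we may assume
\[
g_1=g_2=\frac1s,\qquad g_3=\frac{2s}{3-s^2},\qquad0<s<\tfrac53,\quad s\ne1.
\]
The condition $g_3>\frac35$ reads $3s^2+10s-9>0$. Substitution gives
\begin{equation}\label{e:three}
\frac{s(3-s^2)}{(s-1)^2}\sum_j\Psi(g_j)
=3(s+2)-\frac9{20}\Bigl(\frac{10(3-s^2)}{5-3s}+\frac{5s(s+3)^2}{3s^2+10s-9}\Bigr).
\end{equation}
The first fraction in parentheses exceeds $(20s+7)/3$, because
\[
30(3-s^2)-(20s+7)(5-3s)=30s^2-79s+55
\]
has negative discriminant. The second fraction exceeds $11$, because
\[
5s(s+3)^2-11(3s^2+10s-9)=5s^3-3s^2-65s+99
\]
decreases on $[0,\frac53]$ and equals $\frac{148}{27}$ at $s=\frac53$. The two fractions thus add up to more than $\frac{20}3(s+2)$, and \eqref{e:three} is negative. This proves part (a). \qed

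\subsection*{Dimension four}
Put $\psi(t):=\Psi(e^t)-t$ for $t>\log\rho_0$. Then $\psi(0)=\psi'(0)=0$ and, with $g=e^t$,
\[
\psi''(t)=g\Bigl(1-\gamma_0-\gamma_0(1-\rho_0)^2\,\frac{g+\rho_0}{(g-\rho_0)^3}\Bigr).
\]
The expression in parentheses increases with $g$, and at $g=1$ it equals $1-2\gamma_0/(1-\rho_0)<0$. So $\psi$ is strictly concave up to some $t_*>0$ and convex afterwards. In particular, $\psi(t)<0$ for $0\ne t\le t_*$. The positive part $\psi_+$ is then convex on $[0,\infty)$ and vanishes at $0$, so it is superadditive.

The numbers $t_j:=\log g_j$ have sum zero. Write the sum of the positive ones as $3\log s$. At most three of the $t_j$ are negative, so $1<s<1/\rho_0$. Apply superadditivity to the positive $t_j$. Apply Jensen's inequality to the negative ones, adding zeros if there are fewer than three. This gives
\[
\sum_j\Psi(g_j)=\sum_j\psi(t_j)\le\psi_+(3\log s)+3\psi(-\log s).
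\]
The last term is negative, so it suffices to prove that $\Psi(s^3)+3\Psi(1/s)<0$. We have
\[
\frac s{(s-1)^2}\bigl(\Psi(s^3)+3\Psi(1/s)\bigr)
=s^2+2s+3-\gamma_0\Bigl(\frac{(s+1+1/s)^2}{1-\rho_0s^{-3}}+\frac3{1-\rho_0s}\Bigr)\le-f(s),
\]
where
\[
f(s):=\gamma_0\Bigl(\frac9{1-\rho_0s^{-3}}+\frac3{1-\rho_0s}\Bigr)-(s^2+2s+3).
\]
The function $(1-\rho_0s^{-3})^{-1}=\sum_{k\ge0}\rho_0^ks^{-3k}$ is convex. Hence $f''\ge6\gamma_0\rho_0^2/(1-\rho_0)^3-2>0$ on $[1,1/\rho_0)$. Direct evaluation gives
\[
f(1.3)=0.095\ldots,\qquad f'(1.3)=0.043\ldots.
\]
Since $f$ lies above its tangent at $s=1.3$, we conclude that $f(s)\ge0.09-0.3\cdot0.05>0$ on $[1,1/\rho_0)$. This proves part (b). \qed

\end{document}
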